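\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Holomorphic chains beyond finite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a compact K\"ahler manifold of complex dimension $m$, and let $f:M\to M$ be holomorphic with nondegenerate fixed points. For the Dolbeault complex, the theorem of Atiyah and Bott \cite{AB} reads
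\begin{equation}\label{WH}
\sum_q(-1)^q\,{\rm Trace}\,(f^*|_{H^{0,q}(M)})=\sum_{f(b)=b}\frac{1}{\det_{\C}(I-df_b)}.
\end{equation}
Stern \cite{St} obtains this by integrating over the graph of $f$ a form on $M\times M$ built from the heat kernel. The time dependent part of that form is exact up to a term of bidegree $(m+1,m-1)$, so the graph can be replaced by other cycles of type $(m,m)$. Stern asks how far the class of admissible cycles can be enlarged, and notes a connection with the Hodge conjecture. The known limit comes from a structure theorem for currents, which we recall.

A current of dimension $2p$ has {\em type $(p,p)$} if it annihilates the forms of every other bidegree. {\em Rectifiable} currents will have integer multiplicities, compact support and finite mass. A {\em holomorphic $p$-chain} is a locally finite sum $\sum m_aZ_a$ of distinct irreducible $p$ dimensional subvarieties with nonzero integer coefficients.

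\begin{theorem}\label{KHS}{\rm(King, Harvey--Shiffman, Alexander)}
A closed rectifiable current of type $(p,p)$ on a complex manifold is a holomorphic $p$-chain.
\end{theorem}

King \cite{K} proved this for positive currents, and Harvey and Shiffman \cite{HS} for currents whose support has zero Hausdorff measure $\HH^{2p+1}$. The support hypothesis was removed by Shiffman \cite{Sh} in codimension one and by Alexander \cite{A} in general. Teh and Yang \cite{TY} treat real multiplicities. All of these results assume locally finite mass.

In this note we ask what remains without that assumption. We work with {\em integral flat chains}, the currents $R+\partial S$ with $R$ and $S$ rectifiable. They compute integral homology, but may have infinite mass. For a rectifiable current, having type $(p,p)$ is the same as having complex tangent planes almost everywhere. We shall see that for flat cycles the two conditions behave in opposite ways. Complex tangent planes impose no homological restriction at all, even when the support has finite volume.

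\begin{theorem}\label{A}
Let $X$ be a complex manifold of dimension $n$ with a hermitian metric, and let $0<p<n$. Every class in $H_{2p}(X,\Z)$ contains an integral flat cycle $T$ with the following property. There is a compact set $\Sigma$ with $\HH^{2p}(\Sigma)=0$ such that on $X\setminus\Sigma$ the current $T$ is a holomorphic $p$-chain $\sum m_aZ_a$, and
\begin{equation}\label{smass}
\sum_a|m_a|^s\vol(Z_a)<\infty\qquad\mbox{for all }0\le s<1.
\end{equation}
In particular $\HH^{2p}(\supp T)<\infty$. If the sum is also finite for $s=1$, then $T$ is a holomorphic chain on all of $X$.
\end{theorem}

The range of exponents is therefore sharp. On a projective manifold, the classes obtained at $s=1$ are the algebraic ones, while below $s=1$ one obtains every class, Hodge or not. Reduction modulo $\nu$ removes the large multiplicities. It shows that Theorem \ref{KHS} fails modulo every $\nu\ge2$, even under the extra hypotheses of both King and Harvey--Shiffman.

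\begin{theorem}\label{modnu}
For $X$ and $p$ as above and $\nu\ge2$, every class in $H_{2p}(X,\Z/\nu)$ is represented by a positive rectifiable current $R$ of type $(p,p)$ with $\partial R\equiv0\pmod\nu$ and $\HH^{2p}(\supp R)<\infty$.
\end{theorem}

The condition on type, which is the one used in Stern's argument, remains rigid without any bound on mass, volume or multiplicity.

\begin{theorem}\label{B}
Let $T$ be an integral flat cycle of type $(p,p)$ in $\PP^n$. If almost every slice of $T$ by a linear subspace of codimension $p$ has finite support, then $T$ is an algebraic cycle.
\end{theorem}

These theorems answer Stern's question for flat cycles whose support has finite volume, when $M$ is projective. Those of type $(m,m)$ are algebraic correspondences. For those which are only holomorphic almost everywhere, the classical Lefschetz formula is the sole constraint on the fixed points (Theorem \ref{fixed}). We also obtain analogues of Theorems \ref{A} and \ref{modnu} for special Lagrangian cycles.

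Theorem \ref{A} rests on one observation. A totally real disc in $\C^2$ can be traded for a disc of half the area and twice the multiplicity, using holomorphic curves and an error of arbitrarily small area. The iteration that follows is of the kind familiar from convex integration and from Alberti's Lusin theorem \cite{Al}; modulo $\nu$ it resembles the construction of Pontryagin's surfaces \cite{P}. The nearest result we know is Qiu's theorem on nonorientable Lagrangian fillings \cite{Q}, where the constraint is much less rigid. The proof of Theorem \ref{B} combines Weil reciprocity with Kronecker's determinant test for rationality. It is related to the use of separate meromorphy in \cite{Sh,A} and to the Chow transform of currents \cite{Me}.

We prove no new case of the Hodge conjecture. Theorem \ref{B} weakens what one would have to construct. Theorems \ref{A} and \ref{modnu} show that complex tangent planes, with control of volume alone or with finite coefficients, cannot suffice. We do not know whether Theorem \ref{B} has a local version.

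We begin with curves in $\C^2$, and then pass to higher dimensions, finite coefficients and fixed points. Next we prove Theorem \ref{B} and treat special Lagrangians. The subdivision and iteration arguments, which involve no complex geometry, are in the appendix. Our reference for currents is \cite{F}.

\section{Curves}

In this section we treat two dimensional chains in $\C^2$, where the mechanism is simplest.

\begin{notation}
A {\em $k$-cell} is a smooth map $\sigma$ from an oriented compact convex $k$-polytope to a Riemannian manifold, and $\vol(\sigma)$ is the integral of its Jacobian. Its {\em tangent planes} are the images of $d\sigma$ at the points where $\sigma$ is an immersion. A {\em chain} is a finite list $A=\sum m_i\sigma_i$ of cells with nonzero integer coefficients. We write $|A|$ for the union of their images, and set
$$v_s(A)=\sum_i|m_i|^s\vol(\sigma_i),\qquad 0\le s\le1.$$
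Addition concatenates lists, and $mA$ is obtained by multiplying the coefficients by $m$. Equations between chains are always equations between the associated currents. The quantity $v_s(A)$ is nondecreasing in $s$, the mass of $A$ is at most $v_1(A)$, and $\HH^k(|A|)\le v_0(A)$.
\end{notation}

Let $\G$ be a set of $k$-planes in a Euclidean space. An {\em affine $\G$-chain} is a chain whose cells are affine embeddings parallel to members of $\G$. For a $k$-chain $A$ define
$$F_s(A)=\inf\{v_s(N):A=V+N+\partial S\},$$
where $N$ and $S$ are chains and $V$ is an affine $\G$-chain. Then $F_s$ is subadditive, and
$$F_s(mA)\le|m|^sF_s(A),\qquad F_s\le F_1,\qquad F_s\le v_s.$$
Since a cycle bounds its cone, $F_s(A)$ depends only on the current $\partial A$. We need one general fact, which is a special case of Proposition \ref{local}. If every tangent plane of a cell $\sigma$ contains a unit cube $I$ with $F_s(I)\le\kappa$, then
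\begin{equation}\label{tile}
F_s(\sigma)\le\kappa\vol(\sigma).
\end{equation}

Now let $\G$ be the set of complex lines in $\C^2$, with coordinates $(z,w)$. For a $1$-cycle $\Gamma=\partial A$ write $\|\Gamma\|=F_1(A)$. By (\ref{tile}) with $\kappa=0$, the boundary of a holomorphic disc or annulus has $\|\Gamma\|=0$. In the totally real plane $P_0=\{w=\bar z\}$ consider the discs
$$D_a=\{(z,\bar z):|z|^2\le a\},\qquad \vol(D_a)=2\pi a.$$
We wish to compare $D_{2a}$ with $2D_a$.

Let $\rho$ be large. To a smooth complex function $u$ on the unit circle associate the closed curve
$$\Gamma(u):\ \zeta=e^{i\theta}\mapsto(\rho\zeta,\ u(\zeta)/\rho).$$
If $u$ is a polynomial in $\zeta$, this curve bounds a holomorphic disc, so $\|\Gamma(u)\|=0$. The straight homotopy from $\Gamma(u)$ to $\Gamma(v)$ has speed $|u-v|/\rho$, and its $\theta$ derivative has length $\rho+O(1/\rho)$. Hence, for fixed $u$ and $v$,
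\begin{equation}\label{collar}
\|\Gamma(u)-\Gamma(v)\|\le\int_0^{2\pi}|u-v|\,d\theta+o(1)\qquad(\rho\to\infty).
\end{equation}
The annulus $\sqrt a\le|z|\le\rho$ in the conic $zw=a$ has boundary $\Gamma(a\bar\zeta)-\partial D_a$. Setting $\Delta(u)=\Gamma(2u)-2\Gamma(u)+\Gamma(0)$, we therefore have, for all large $\rho$,
\begin{equation}\label{conic}
F_1(D_{2a}-2D_a)=\|\Delta(a\bar\zeta)\|.
\end{equation}

Fix $\epsilon>0$. Choose a smooth $f$ which vanishes on two disjoint closed arcs $J_1,J_2$ and satisfies $\int|f-a\bar\zeta|\,d\theta<\epsilon$. For $j=1,2$ let $\chi_j$ be a cutoff function supported in $J_j$ and equal to $1$ on an open subarc. On the complement of this subarc, $f$ is a uniform limit of polynomials, by Mergelyan's theorem. Take such a polynomial $h_j$ and put $g_j=\chi_j(h_j-f)$. Then $g_j$ is supported in $J_j$, and we may arrange that
$$\int|h_j-f-g_j|\,d\theta=\int(1-\chi_j)|h_j-f|\,d\theta<\epsilon.$$
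The functions $g_j$ may be very large, but they cancel from the following identity of currents:
\begin{equation}\label{four}
\Delta(f)=\Gamma(2f+g_1+g_2)-\Gamma(f+g_1)-\Gamma(f+g_2)+\Gamma(0).
\end{equation}
Indeed, both sides vanish over $J_1$ and over $J_2$, and elsewhere $g_1=g_2=0$.

Compare the first three terms on the right with $\Gamma(h_1+h_2)$, $\Gamma(h_1)$ and $\Gamma(h_2)$. By (\ref{collar}), $\|\Delta(f)\|\le4\epsilon+o(1)$. Also $\|\Delta(a\bar\zeta)-\Delta(f)\|\le4\epsilon+o(1)$. Letting $\rho\to\infty$ and then $\epsilon\to0$ in (\ref{conic}), we obtain

\begin{proposition}\label{half}
For every $a>0$, $F_1(D_{2a}-2D_a)=0$.
\end{proposition}

It follows that $F_1(D_a-2^jD_{a/2^j})=0$ for all $j$. For $s<1$ this gives
$$F_s(D_a)\le v_s(2^jD_{a/2^j})=2\pi a\,2^{j(s-1)}\longrightarrow0.$$
Let $I$ be a unit square in $P_0$ centered at the origin, let $D$ be its inscribed disc, and put $\kappa=F_s(I)\le1$. The current $I-D$ is a sum of four cells in $P_0$ of total area $1-\pi/4$. By (\ref{tile}),
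$$\kappa\le F_s(D)+F_s(I-D)\le(1-\pi/4)\kappa.$$
Thus $\kappa=0$, and we have proved the following.

\begin{proposition}\label{square}
For $s<1$, a unit square $I\subset P_0$ has $F_s(I)=0$.
\end{proposition}

\begin{remark}
This is false for $s=1$, since $dz\wedge dw$ is closed, vanishes on complex lines, and has nonzero integral over $I$. Proposition \ref{half} preserves this integral while moving it onto a smaller set.
\end{remark}

\section{Holomorphic chains}

Fix $s<1$. Call a $k$-plane $P$ {\em accessible from $\G$} if $F_s(I)=0$ for some unit cube $I\subset P$. By (\ref{tile}), $F_s$ then vanishes on every cell parallel to $P$. Three rules produce new accessible planes.

{\em Transitivity.} Suppose that $P$ is accessible from $\G'$, and that every member of $\G'$ is accessible from $\G$. Then the function $F_s$ defined by $\G$ vanishes on affine $\G'$-chains, so $P$ is accessible from $\G$.

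{\em Products.} Suppose that $P_i\subset E_i$ is accessible from $\G_i$, and let $I_i\subset P_i$ be unit cubes, $i=1,2$. By Proposition \ref{local}, $I_1=V+N+\partial S$ with $V$ an affine $\G_1$-chain and with both $v_s(N)$ and $v_1(S)$ arbitrarily small. Then
$$I_1\times I_2=V\times I_2+(N\times I_2\pm S\times\partial I_2)+\partial(S\times I_2).$$
So $P_1\oplus P_2$ is accessible from the planes $P'\oplus P_2$, $P'\in\G_1$. Repeating this in the second factor and using transitivity, it is accessible from the planes $P'\oplus P''$ with $P'\in\G_1$, $P''\in\G_2$.

{\em Linear images.} Suppose that $P$ is accessible from $\G$, and that the linear map $L$ is isometric on $P$. Then $L(P)$ is accessible from those planes $L(P')$, $P'\in\G$, which have dimension $k$. To see this, apply $L$ to a decomposition of $I$. It multiplies $v_s(N)$ by at most $\|L\|^k$, and an affine cell on which $L$ is not injective becomes the zero current.

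By Proposition \ref{square} and the product rule, $P_0^p\subset(\C^2)^p$ is accessible from the complex $p$-planes. A real basis of $P_0^p$ is a complex basis of $(\C^2)^p$. Hence a linear isometry from $P_0^p$ onto any real $2p$-plane in $\C^n$ extends to a complex linear map, and the third rule gives

\begin{proposition}\label{access}
For $s<1$, every real $2p$-plane in $\C^n$ is accessible from the complex $p$-planes.
\end{proposition}

Now let $X$ be a hermitian manifold. Every complex tangent $p$-plane is tangent to a local foliation by complex submanifolds, namely parallel planes in a holomorphic chart. So Proposition \ref{iterate} applies to any $2p$-chain $B$ in $X$. It gives a current $T=B-\partial S$ and a compact null set $\Sigma$, off which $T=\sum V_j$ is a locally finite sum of complex submanifolds without boundary. Thus $T$ is a holomorphic chain $\sum m_aZ_a$ on $X\setminus\Sigma$. Since $|m+m'|^s\le|m|^s+|m'|^s$, we have
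$$\sum_a|m_a|^s\vol(Z_a)\le\sum_jv_s(V_j)<\infty\qquad(0\le s<1).$$
This proves the following.

\begin{theorem}\label{rel}
Let $B$ be a $2p$-chain in a hermitian manifold $X$, let $U\supset|B|$ be open, and let $\epsilon>0$. There are a rectifiable current $S$ of mass at most $\epsilon$, supported in $U$, and a compact set $\Sigma\subset U$ with $\HH^{2p}(\Sigma)=0$, such that $T=B-\partial S$ is a holomorphic chain on $X\setminus\Sigma$ satisfying (\ref{smass}).
\end{theorem}

Taking $B$ to be a smooth singular cycle in a given class proves the existence statement of Theorem \ref{A}. For its last statement, suppose that $\sum|m_a|\vol(Z_a)<\infty$. Then $Z=\sum m_aZ_a$ is a rectifiable current on $X$ of type $(p,p)$, and the flat chain $T-Z$ is supported in $\Sigma$. A flat $k$-chain whose support is $\HH^k$-null vanishes \cite[4.1.20]{F}. So $T=Z$, and Theorem \ref{KHS} applies. This completes the proof of Theorem \ref{A}.

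\begin{remark}
In Theorem \ref{rel}, $\partial T=\partial B$. So every compact oriented $(2p-1)$ dimensional submanifold of $\C^n$ without boundary bounds such a chain. The maximal complexity and moment conditions of Harvey and Lawson \cite{HL} are not needed.
\end{remark}

\subsection{Finite coefficients}

Two integral flat chains are congruent modulo $\nu$ when their difference is a flat limit of multiples of $\nu$ \cite[4.2.26]{F}. Represent a class in $H_{2p}(X,\Z/\nu)$ by a smooth chain $B$ with $\partial B=\nu B'$, and take $T$, $V_j$, $N_j$ from Proposition \ref{iterate}. Give the cells of $V_j$ their complex orientations. Let $V_j^\nu$ and $N_j^\nu$ be obtained by replacing each coefficient by its residue in $\{0,\dots,\nu-1\}$. Their masses are at most $\nu v_0(V_j)$ and $\nu v_0(N_j)$.

Hence $N_j^\nu\to0$ in mass, and $R=\sum V_j^\nu$ converges in mass to a positive rectifiable current of type $(p,p)$. Its support lies in the compact set $\Sigma\cup\bigcup|V_j|$, which has finite $\HH^{2p}$ measure. Passing to the limit in
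$$V_1+\dots+V_j+N_j\equiv V_1^\nu+\dots+V_j^\nu+N_j^\nu\pmod\nu$$
gives $R\equiv T=B-\partial S$. Thus $R$ is a cycle modulo $\nu$ in the class of $B$, and Theorem \ref{modnu} is proved.

For example, take $X$ to be a tubular neighborhood of a $2$-sphere in $\C^2$. We obtain a nonzero cycle modulo $\nu$ in $\C^2$ which has compact support, finite area, and complex tangent lines almost everywhere.

\subsection{Fixed points}

Let $M$ be a compact connected complex manifold of dimension $m$, let $\delta\subset M\times M$ be the diagonal, and let $c\in H_{2m}(M\times M,\Z)$. Choose finitely many distinct points $b_j$, holomorphic germs $f_j$ with nondegenerate fixed points at $b_j$, and integers $n_j$. Assume only the classical Lefschetz relation
\begin{equation}\label{classical}
\sum_jn_j=c\cdot\delta.
\end{equation}
Let $G_j$ be a small cell in the graph of $f_j$ which meets $\delta$ only at its center $(b_j,b_j)$, and put $A=\sum n_jG_j$. By the Thom isomorphism, intersection with $\delta$ identifies $H_{2m}(M\times M,M\times M\setminus\delta)$ with $\Z$. By (\ref{classical}), $A$ and $c$ have the same image in this group. So $c$ contains a cycle $A+B$ with $|B|$ disjoint from $\delta$. Apply Theorem \ref{rel} to $B$ with $U=M\times M\setminus\delta$, and add the boundaries of the $G_j$ to $\Sigma$. We obtain

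\begin{theorem}\label{fixed}
Whenever (\ref{classical}) holds, $c$ contains a cycle as in Theorem \ref{A} which agrees near the diagonal with $\sum_jn_j\,{\rm graph}(f_j)$.
\end{theorem}

For instance, the class of the diagonal in $\PP^1\times\PP^1$ contains such a correspondence with exactly two fixed points, both of multiplier $0$. For it the left side of (\ref{WH}) is $1$ and the right side is $2$.

\section{Cycles of type $(p,p)$}

We now prove Theorem \ref{B}. The plan is to show that the masses of the slices, which are assumed finite, are in fact bounded.

\subsection{Slices}

Let $W$ be the space of linear forms on $\C^{n+1}$, and set
$$Y=\{(x,H_1,\dots,H_p)\in\PP^n\times W^p:H_1(x)=\dots=H_p(x)=0\}.$$
The projection $q:Y\to\PP^n$ is a vector bundle, and $r:Y\to W^p$ is proper. The locally flat current $q^*T$ has the dimension of $W^p$. For almost every $H\in W^p$, let $T_H$ be the image under $q$ of its slice by $r$ at $H$. This is the slice meant in Theorem \ref{B}. By \cite[4.3]{F}, $T_H$ is an integral flat $0$-chain supported in $\{H_1=\dots=H_p=0\}$, its flat norm is locally integrable in $H$, and
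\begin{equation}\label{slice}
\int T_H(f)\,\phi_1(H_1)\cdots\phi_p(H_p)\,dH=T(f\,\omega_{\phi_1}\wedge\dots\wedge\omega_{\phi_p})
\end{equation}
for $f\in C^\infty(\PP^n)$ and $\phi_i\in C_c^\infty(W)$. Here $\omega_\phi$ is the smooth $(1,1)$ form obtained by averaging the hyperplanes of $\PP^n$ against $\phi$.

For $H_0\in W$ put $\ell_{H_0}(x)=\log(|H_0(x)|/|x|)$, and let $h_\phi=\int\ell_{H_0}\phi(H_0)\,dH_0$. This function is smooth, by unitary homogeneity. With $dd^c=\frac i\pi\partial\bar\partial$, the Poincar\'e--Lelong formula gives
\begin{equation}\label{PL}
\omega_\phi=dd^ch_\phi\qquad\mbox{when }\int\phi=0.
\end{equation}

Assume now that almost every $T_H$ has finite support, and so is a finite integral combination of points. Define, almost everywhere on $W^{p+1}$,
$$u_i(H_0,\dots,H_p)=T_{(H_0,\dots,\widehat{H_i},\dots,H_p)}(\ell_{H_i}),\qquad0\le i\le p.$$
These functions are locally integrable. Indeed, $\ell_{H_0}(x)$ and its gradient in $x$ are locally integrable in $H_0$, uniformly in $x$. So the functions $h_\phi$, for measurable $\phi$ with $|\phi|\le1$ supported in a fixed ball, are uniformly bounded and Lipschitz. By duality, the integral of $|T_H(\ell_{H_0})|$ over that ball is at most a constant times the flat norm of $T_H$.

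\subsection{Reciprocity}

Let $\phi_0,\dots,\phi_p\in C_c^\infty(W)$ have integral zero, and write $h_j=h_{\phi_j}$. By (\ref{slice}) and (\ref{PL}),
\begin{equation}\label{weil}
\int u_i\prod_j\phi_j(H_j)\,dH=T\Big(h_i\bigwedge_{j\ne i}dd^ch_j\Big).
\end{equation}
The form $h_idd^ch_j-h_jdd^ch_i$ differs by an exact form from $dh_j\wedge d^ch_i-dh_i\wedge d^ch_j$, which has no $(1,1)$ component. Since $T$ is closed and of type $(p,p)$, the right side of (\ref{weil}) is independent of $i$.

Introduce a second set of variables $H_0',\dots,H_p'$. For $J\subset\{0,\dots,p\}$, let $H^J$ be obtained from $(H_0,\dots,H_p)$ by replacing $H_j$ with $H_j'$ for $j\in J$, and set
$$U_i=\sum_J(-1)^{|J|}u_i(H^J).$$
The integral of $U_i$ against a product of arbitrary test functions $\prod\psi_j(H_j)\psi_j'(H_j')$ is the left side of (\ref{weil}) with $\phi_j=(\int\psi_j')\psi_j-(\int\psi_j)\psi_j'$. Hence all the $U_i$ agree almost everywhere. Put $\Phi=e^{2U_0}$.

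As a function of $H_i$ alone, $e^{2U_i}$ has the form
\begin{equation}\label{chow}
{\rm const}\cdot\prod_a|H_i(x_a)|^{2n_a},
\end{equation}
where $\sum n_ax_a$ is an alternating sum of $2^p$ slices of $T$, written with distinct points $x_a$. The same holds in the variable $H_i'$. Thus $\Phi$ is {\em separately rational}: in each of its $2p+2$ vector variables, for almost all values of the others, it agrees almost everywhere with a rational function of the real coordinates.

\subsection{The degree bound}

Write $\Phi=\Phi(\xi,y)$, where $\xi=H_0$ and $y$ denotes the other variables. Let $e_1,\dots,e_D$ be a basis of the real polynomials in $\xi$ of degree at most $d$. Let $\Theta_d(\xi_1,\dots,\xi_{2D},y)$ be the determinant whose $b$th row is
$$\big(e_1(\xi_b),\dots,e_D(\xi_b),\ e_1(\xi_b)\Phi(\xi_b,y),\dots,e_D(\xi_b)\Phi(\xi_b,y)\big).$$
For almost every $y$, the function $\Theta_d(\cdot,y)$ vanishes almost everywhere exactly when the functions $e_a$ and $e_a\Phi(\cdot,y)$ are linearly dependent. This says that $\Phi(\cdot,y)$ is a quotient of polynomials of degree at most $d$. Choose $d$ for which this holds on a set of $y$ of positive measure.

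The function $\Theta_d$ is separately rational in the vector variables making up $y$. A rational function is either zero or almost everywhere nonzero. So, up to null sets, the indicator function of $\{\Theta_d=0\}$ is independent of each of these variables, and hence of $y$. By the choice of $d$, it follows that $\Theta_d=0$ almost everywhere.

The quadratic forms $|H_0(x_a)|^2$ are irreducible over $\R$ and pairwise nonproportional. Therefore, in (\ref{chow}) with $i=0$, we have $\sum|n_a|\le d$ for almost every $y$. One term of the alternating sum $\sum n_ax_a$ is $T_{(H_1,\dots,H_p)}$. Each other term is supported in one of the hyperplanes $H_j'=0$, and almost every hyperplane misses the finite support of $T_{(H_1,\dots,H_p)}$. So this term suffers no cancellation, and almost every $T_H$ has mass at most $d$.

By (\ref{slice}), each $T\wedge\omega_{\phi_1}\wedge\dots\wedge\omega_{\phi_p}$ is now a finite measure. If $\phi$ has integral one and is invariant under the unitary group of some hermitian metric on $\C^{n+1}$, then $\omega_\phi$ is the corresponding Fubini--Study form. At a given point these forms take every positive definite value. So near any point, finitely many of their $p$-fold products form a frame for the $(p,p)$ forms. As $T$ annihilates all other bidegrees, it has finite mass. An integral flat chain of finite mass is rectifiable \cite[4.2.16]{F}. Theorem \ref{KHS} and Chow's theorem now complete the proof of Theorem \ref{B}.

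\begin{remark}
If $\HH^{2p}(\supp T)<\infty$, then almost every linear subspace of codimension $p$ meets $\supp T$ in a finite set, by Eilenberg's inequality \cite[2.10.25]{F}, and Theorem \ref{B} applies. So on a projective manifold, a cycle as in Theorem \ref{A} has type $(p,p)$ only if it is algebraic. Otherwise it has components of other types, and these are supported on the null set $\Sigma$. This is possible because the components of a flat current need not be flat.
\end{remark}

\section{Special Lagrangians}

Let $X$ be a Calabi--Yau manifold of complex dimension $m\ge2$, with Ricci flat K\"ahler form $\omega$ and parallel holomorphic volume form $\Omega$. Let $\G$ consist of the special Lagrangian planes, the real $m$-planes on which $\omega$ and ${\rm Im}\,\Omega$ vanish. We verify the hypotheses of Proposition \ref{iterate}.

First consider $\C^m$. For each $\theta$, the planes in $\C^2$ on which $\omega$ and ${\rm Im}(e^{i\theta}dz\wedge dw)$ vanish are the complex lines of another orthogonal complex structure. By Proposition \ref{access}, every $2$-plane in $\C^2$ is accessible from them. We use this in three steps.

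A Lagrangian plane splits unitarily as $L\oplus L'\subset\C^2\oplus\C^{m-2}$. Choose $\theta$ to compensate for the phase of $L'$. The product rule then shows that the plane is accessible from $\G$.

A coordinate $m$-plane of $\R^{2m}$ contains as many complex coordinate lines as it is orthogonal to. Pairing these off, we write it as a sum of $2$-planes in orthogonal copies of $\C^2$ and real lines in the remaining copies of $\C$. So it is accessible from the Lagrangian planes.

Finally, a segment differs by a boundary from a path parallel to the axes, so every line is accessible from the axes. Given an $m$-plane $P$, form the product in $(\R^{2m})^m$ of the lines through an orthonormal basis of $P$, and apply the sum map to $\R^{2m}$. The product and image rules show that $P$ is accessible from the coordinate planes. By transitivity it is accessible from $\G$.

It remains to construct local foliations. The forms $\omega$ and $\Omega$ are real analytic. Given $P\in\G$, choose analytic Darboux coordinates $(x,y)$ such that, at the origin, $P=\{y=0\}$ and $\Omega$ is a real multiple of $\bigwedge(dx_j+i\,dy_j)$. The graph $y=\nabla u$ is special Lagrangian when $u$ satisfies an analytic second order equation. At $x=\nabla u=0$ this equation reads ${\rm Im}\det(I+i\nabla^2u)=0$, so near $\nabla^2u=0$ it can be solved for $u_{x_mx_m}$. The Cauchy--Kowalevski theorem gives a solution $u(x,a)$, analytic also in the parameter $a\in\R^m$, with $u=\sum_{j<m}a_jx_j$ and $u_{x_m}=a_m$ on $x_m=0$. The map $(x,a)\mapsto(x,\nabla_xu)$ has derivative the identity at the origin, and takes the planes $a={\rm const}$ to special Lagrangians.

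Proposition \ref{iterate}, followed by reduction of coefficients as in Section 3.1, now yields

\begin{theorem}
Every class in $H_m(X,\Z)$ contains an integral flat cycle which, off a compact $\HH^m$-null set, is a locally finite sum $\sum m_aL_a$ of special Lagrangian submanifolds, with $\sum|m_a|^s\vol(L_a)<\infty$ for all $0\le s<1$. Every class in $H_m(X,\Z/\nu)$ contains a rectifiable cycle modulo $\nu$ whose tangent planes are almost all special Lagrangian.
\end{theorem}

\section{Appendix: subdivision and iteration}

Let $X$ be a Riemannian manifold and $\G$ a set of tangent $k$-planes, with $\G_x$ those at $x$. A {\em $\G$-chain} is a chain of embedded cells whose tangent planes lie in $\G$. We assume that every $P\in\G_x$ is tangent at $x$ to a smooth foliation of a neighborhood of $x$, all of whose tangent planes lie in $\G$. Equivalently, in normal coordinates at $x$, there is a local diffeomorphism $\psi_P$ which fixes the origin, has derivative the identity there, and takes the planes parallel to $P$ to submanifolds tangent to $\G$. When $X$ is Euclidean and $\G$ is translation invariant, we take $\psi_P$ to be the identity.

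We use a simple estimate. Let $\sigma$ and $\tau$ be cells in a coordinate chart, defined on a copy of a fixed polytope scaled by $\lambda$. Suppose that their derivatives are $O(1)$ and that $|\sigma-\tau|=O(\lambda^2)$. The straight homotopy between them, and its restriction to the boundary, give
\begin{equation}\label{homotopy}
\sigma=\tau+N+\partial S,\qquad v_1(N)=O(\lambda^{k+1}),\quad v_1(S)=O(\lambda^{k+2}).
\end{equation}

Let $\sigma:Q\to X$ be a cell, and fix $0\le s\le1$, $\eta>0$ and $0<C\le\infty$. Suppose that each tangent plane of $\sigma$, at a point $x$ say, contains a unit cube $I$ which decomposes in $T_xX$ as
\begin{equation}\label{model}
I=V+N+\partial S,\qquad v_s(V)<C,\quad v_s(N)<\eta,
\end{equation}
with $V$ an affine $\G_x$-chain. Fix $\epsilon>0$ and a neighborhood $U$ of $\sigma(Q)$.

Let $y$ be an interior point of $Q$ at which $\sigma$ is an immersion. Use normal coordinates at $x=\sigma(y)$, center $I$ at the origin, and put $Q_\lambda=y+\lambda\,d\sigma_y^{-1}(I)$. Scale (\ref{model}) by $\lambda$. Replace the scaled cube by $\sigma|_{Q_\lambda}$, and replace each scaled cell of $V$, parallel to $P$ say, by its image under $\psi_P$. By (\ref{homotopy}),
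$$\sigma|_{Q_\lambda}=V_\lambda+N_\lambda+\partial S_\lambda,$$
where $V_\lambda$ is a $\G$-chain and all terms lie within $O(\lambda)$ of $x$. As $\lambda\to0$, the quotients of $v_s(V_\lambda)$, $v_s(N_\lambda)$ and $v_1(S_\lambda)$ by $\vol(\sigma|_{Q_\lambda})$ tend to $v_s(V)$, $v_s(N)$ and $0$. So for small $\lambda$ they are less than $C$, $\eta$ and $\epsilon/(1+\vol\sigma)$, and all terms lie in $U$.

The Jacobian of $\sigma$ vanishes off the set where $\sigma$ is an immersion, and on compact subsets of that set the parallelepipeds $Q_\lambda$ have bounded eccentricity. By Vitali's covering theorem we can choose finitely many disjoint ones, each small enough for these estimates, so that the restriction of $\sigma$ to the rest of $Q$ has volume less than $\epsilon$. This rest is a finite union of convex polytopes, and we include it in $N$. Summing gives

\begin{proposition}\label{local}
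Under the hypothesis (\ref{model}), for every $\epsilon>0$ and every neighborhood $U$ of $\sigma(Q)$, there is a decomposition $\sigma=V+N+\partial S$ in $U$, with $V$ a $\G$-chain and
$$v_s(V)\le C\vol(\sigma),\qquad v_s(N)\le\eta\vol(\sigma)+\epsilon,\qquad v_1(S)\le\epsilon.$$
The first bound is omitted when $C=\infty$. In the translation invariant Euclidean case, $V$ is affine.
\end{proposition}

Now assume that all the pairs $(T_xX,\G_x)$ are isometric to a single pair $(E,\G_0)$, and that for every $s<1$, every $k$-plane of $E$ is accessible from $\G_0$. Fix $s<1$. Each unit cube of $E$ has a decomposition with $v_s(N)<1/4$. By a straight homotopy, the same $V$ serves for all nearby cubes with $v_s(N)<1/2$. The space of orthonormal $k$-frames is compact, so (\ref{model}) holds for all cubes with $\eta=1/2$ and a finite constant $C=C(s)$.

Apply Proposition \ref{local} to each cell of a chain $A$, multiply by its coefficient, and use $v_t\le v_s$ for $t\le s$. In any neighborhood of $|A|$, and for any $\epsilon'>0$, we get $A=V+N+\partial S$ with $V$ a $\G$-chain and
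\begin{equation}\label{step}
v_t(V)\le C(s)v_t(A),\qquad v_t(N)\le\tfrac12v_t(A)+\epsilon',\qquad v_1(S)\le\epsilon'
\end{equation}
for all $0\le t\le s$.

Choose $s_j\in[0,1)$ tending to $1$ so slowly that $C(s_j)\le C(0)+j$. Let $B$ be a $k$-chain, $U\supset|B|$ an open set, and $\epsilon>0$. Put $N_0=B$, and let $K_0\subset U$ be a compact neighborhood of $|B|$. Inductively, apply (\ref{step}) with $s=s_j$ and $\epsilon'=4^{-j}\epsilon$ to write
$$N_{j-1}=V_j+N_j+\partial S_j$$
in the interior of $K_{j-1}$. Since $\HH^k(|N_j|)\le v_0(N_j)$, we can choose a compact neighborhood $K_j\subset K_{j-1}$ of $|N_j|$ whose $k$ dimensional Hausdorff content is at most $v_0(N_j)+2^{-j}$.

Fix $t<1$. For large $j$ we have $t\le s_j$, so (\ref{step}) gives $v_t(N_j)=O(2^{-j})$ and $v_t(V_j)=O(j2^{-j})$. In particular $\bigcap K_j$ has content zero, and is therefore $\HH^k$-null. The sum $S=\sum S_j$ converges in mass, and $T=B-\partial S$ satisfies
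$$T=V_1+\dots+V_j+N_j-\partial\sum_{i>j}S_i.$$
The last two terms, and all $V_i$ with $i>j$, are supported in $K_j$.

Let $\Sigma_j$ be the union of $K_j$ with the boundaries of the cells of $V_1,\dots,V_j$. These compact sets decrease. Their intersection $\Sigma$ is the union of $\bigcap K_j$ with countably many cell boundaries, so $\HH^k(\Sigma)=0$. A point outside $\Sigma$ has a neighborhood disjoint from some $\Sigma_j$, and there $T=V_1+\dots+V_j$. We have proved the following.

\begin{proposition}\label{iterate}
Suppose that $\G$ admits local foliations as above, that all $(T_xX,\G_x)$ are isometric to $(E,\G_0)$, and that every $k$-plane of $E$ is accessible from $\G_0$ for every $s<1$. Let $B$ be a $k$-chain, $U\supset|B|$ open, and $\epsilon>0$. Then, inside a compact subset of $U$, there are $\G$-chains $V_j$, chains $N_j$, a rectifiable current $S$ of mass at most $\epsilon$, and a compact set $\Sigma$ with $\HH^k(\Sigma)=0$, such that, with $T=B-\partial S$:
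\begin{enumerate}
\item $\sum_jv_s(V_j)<\infty$ and $v_s(N_j)\to0$ for all $0\le s<1$;
\item $V_1+\dots+V_j+N_j\to T$ in the flat norm;
\item the cells of the $V_j$ have their boundaries in $\Sigma$ and are locally finite in $X\setminus\Sigma$, where $T=\sum_jV_j$.
\end{enumerate}
\end{proposition}

\end{document}
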